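\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Schwartz}{\mathcal S(\R)}
\newcommand{\ta}{\mathtt a}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\title[Equicontinuity for DNLS via the Riccati equation]
{Equicontinuity for the derivative NLS\\ via the Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrop-Griffiths, Killip, and Vi\c{s}an showed that the derivative NLS hierarchy on the line preserves $L^2$-equicontinuity, however large the data. We give a short proof of their theorem that uses only the Kaup--Newell ODE and its Riccati equation. It needs no Fredholm determinants, trace formulas, or B\"acklund transforms, and it yields an explicit estimate that is polynomial in the mass.
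\end{abstract}

\maketitle

\section{Introduction}

Solutions of the derivative nonlinear Schr\"odinger equation on the line,
\begin{equation}\label{DNLS}\tag{DNLS}
i\partial_t q + q'' + i\bigl(|q|^2q\bigr)' = 0,
\end{equation}
conserve the mass $M(q)=\int|q|^2\,dx$. The mass is also unchanged by
\begin{equation}\label{scaling}
q(x)\mapsto q_h(x):=\sqrt h\,q(hx),\qquad h>0,
\end{equation}
which becomes a symmetry of \eqref{DNLS} once time is rescaled. Conservation of mass therefore does nothing to stop a solution from concentrating at ever finer scales. The absence of such concentration is expressed by the following notion.

\begin{defn}
We call a bounded subset $Q$ of $L^2(\R)$ \emph{equicontinuous} when $\|q(\cdot-y)-q\|_{L^2}\to0$ as $y\to0$, uniformly for $q\in Q$.
\end{defn}

Schwartz initial data generate global Schwartz solutions \cite{HO,JLPS}. Killip, Ntekoume, and Vi\c{s}an \cite{KNV} conjectured the next statement, and Harrop-Griffiths, Killip, and Vi\c{s}an proved it in \cite[Theorem~1.2]{HKV}.

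\begin{thrm}\label{t:orbits}
If $Q\subseteq\Schwartz$ is bounded and equicontinuous in $L^2$, then so is the union of all \eqref{DNLS} orbits that start in $Q$.
\end{thrm}

For a long time, a priori bounds for \eqref{DNLS} required a restriction on the mass: first $M(q)<2\pi$ in the work of Hayashi and Ozawa \cite{HO}, and then $M(q)<4\pi$ in that of Wu \cite{Wu}. Equicontinuity was likewise obtained in \cite{KNV} only below $4\pi$. Bahouri and Perelman \cite{BP} were the first to bound solutions of arbitrary mass in a Sobolev space, namely $H^{1/2}(\R)$. The results of \cite{HKV} followed, and they underlie the proof of global well-posedness in $L^2(\R)$ in \cite{HKNV}. On the circle, which we do not consider, large-data global well-posedness in $H^1$ was recently obtained in \cite{BP2}.

All of these large-mass results exploit complete integrability. The spectral problem attached to \eqref{DNLS} by Kaup and Newell \cite{KN} is
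\begin{equation}\label{KN}
\psi_1' = -i\lambda^2\psi_1+\lambda q\psi_2,\qquad
\psi_2' = i\lambda^2\psi_2-\lambda\bar q\psi_1 .
\end{equation}
Let $\Omega=\{\lambda\in\C:\Re\lambda>0,\ \Im\lambda>0\}$. For $q\in L^1$ and $\lambda\in\overline\Omega$, the Jost solution $\psi(x;\lambda)$ of \eqref{KN} and the reciprocal $\ta(\lambda;q)$ of the transmission coefficient are defined by
\begin{equation}\label{Jost}
\lim_{x\to-\infty}e^{i\lambda^2x}\psi(x;\lambda)=\begin{bmatrix}1\\0\end{bmatrix}
\qtq{and}
\ta(\lambda;q)=\lim_{x\to+\infty}e^{i\lambda^2x}\psi_1(x;\lambda).
\end{equation}
As we recall in Lemma~\ref{l:Jost}, $\ta$ is holomorphic in $\Omega$ and continuous up to the boundary. We write $\ta(\lambda;q)\equiv\ta(\lambda;\tilde q)$ when the two functions agree on $\Omega$, and hence on $\overline\Omega$.

Schwartz solutions of \eqref{DNLS}, and of the other equations in its hierarchy, conserve $\ta$; see \cite{KN}. Theorem~\ref{t:orbits} is thus contained in the main result of \cite{HKV}, which appears there as Theorem~1.5:

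\begin{thrm}\label{t:Main}
If $Q\subseteq\Schwartz$ is bounded and equicontinuous in $L^2$, then so is
\[
Q_*=\bigl\{q\in\Schwartz:\ \ta(\lambda;q)\equiv\ta(\lambda;\tilde q)\text{ for some }\tilde q\in Q\bigr\}.
\]
\end{thrm}

As far as we know, the proof in \cite{HKV} has been the only one. It identifies $\ta$ with a Fredholm determinant, factors this determinant approximately across a gap in frequency, and bounds it from below by means of a trace formula. This settles the case where $\ta$ has no zeros in a certain sector. The general case is reached by induction, with B\"acklund transforms removing the zeros one at a time.

The purpose of this note is to give an elementary proof that takes none of these steps. To measure the mass below and above a frequency $\kappa>0$, we use
\begin{equation}\label{m beta}
m(\kappa;q)=\int\frac{4\kappa^2|\hat q(\xi)|^2}{4\kappa^2+\xi^2}\,d\xi
\qtq{and}
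\beta(\kappa;q)=\int\frac{\xi^2|\hat q(\xi)|^2}{4\kappa^2+\xi^2}\,d\xi ,
\end{equation}
whose sum is $M(q)$. We will deduce Theorem~\ref{t:Main} from the following estimate.

\begin{thrm}\label{t:Quant}
Suppose that $q,\tilde q\in L^1\cap L^2$ satisfy $\ta(\lambda;q)\equiv\ta(\lambda;\tilde q)$. Then $q$ and $\tilde q$ have the same mass $M$, and
\begin{equation}\label{Quant}
\int_0^\infty\bigl|\beta(\kappa;q)-\beta(\kappa;\tilde q)\bigr|^2\,\frac{d\kappa}{\kappa}\leq 400\pi M^3(1+M)^2 .
\end{equation}
\end{thrm}

Some decay is necessary here. The algebraic soliton $2(1-ix)(1+ix)^{-2}e^{ix/2}$ only just fails to be integrable, and it has mass $4\pi$ although $\ta\equiv1$; see \cite[\S1]{HKV}.

Our starting point is the argument of \cite{KNV}. There it is shown that $m(\kappa;q)$ is close to $-2\arg\ta(\sqrt{i\kappa};q)$ for most $\kappa$, the errors being summable over dyadic scales. This determines $m(\kappa;q)$ only modulo $4\pi$, which accounts for the mass restriction in that paper. What is missing is a branch of the argument that approximates $-\frac12m(\kappa;q)$ and that can be read off from the function $\ta$ alone.

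We obtain such a branch by starting from $\ta(0;q)=1$, moving up the imaginary axis to $i\sqrt\kappa$, and then following a circular arc to $\sqrt{i\kappa}$. The key observation is that, for most $\kappa$, the ratio $w=\psi_2/\psi_1$ stays in the unit disk for every $x$ and every $\lambda$ on this path. Consequently, $\lambda\int qw\,dx$ is a continuous logarithm of $\ta$ along the path. One integration by parts, using the Riccati equation for $w$, evaluates it at the endpoint. The path avoids the zeros of $\ta$, so we never need to count them or remove them.

Several ingredients besides those from \cite{KNV} have earlier sources. That the mass is recorded by the winding of $\ta$ along the imaginary axis is due to Bahouri and Perelman \cite{BP}; see also \cite[Proposition~4.1]{HKV}. The use of a scale at which $q$ carries little mass is central to \cite[\S5]{HKV}. The identity \eqref{flux} and the bound \eqref{H1} below are applied in \cite[Lemma~3.5 and Proposition~3.7]{HKV} to eigenfunctions on the whole line, in order to exclude zeros at frequencies above those of $q$. We apply them to the Jost solution on half-lines, and we allow $q$ to have large mass at higher frequencies. Finally, the Riccati formula for $\log\ta$ is classical, as are invariant disks for self-adjoint Dirac systems; see \cite{Denisov} for the latter and \cite{Klaus} for a recent application to the defocusing cubic NLS.

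Section~\ref{S:2} confines $w$ to the disk, Section~\ref{S:3} computes the logarithm, and Section~\ref{S:4} averages over $\kappa$ to prove Theorems~\ref{t:Quant} and~\ref{t:Main}. These sections rely on none of the papers cited above.

\subsection{Notation}
We use the unitary Fourier transform $\hat q(\xi)=\frac1{\sqrt{2\pi}}\int e^{-ix\xi}q(x)\,dx$ and write $|\cdot|$ for the Euclidean norm on $\C^2$. Solutions of ODEs are locally absolutely continuous. We set
\[
B_M=\bigl\{q\in L^1\cap L^2:\ M(q)\leq M\bigr\}.
\]

Our small parameter will be
\begin{equation}\label{delta}
\delta(\kappa;q)=\sqrt\kappa\,\bigl\|(2\kappa-\partial)^{-1}q\bigr\|_{L^\infty}.
\end{equation}
Under the scaling \eqref{scaling}, the Jost solution becomes $\psi(hx;\lambda/\sqrt h)$, and
\begin{equation}\label{scaled}
\ta(\sqrt h\lambda;q_h)=\ta(\lambda;q),\qquad
m(h\kappa;q_h)=m(\kappa;q),\qquad
\delta(h\kappa;q_h)=\delta(\kappa;q).
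\end{equation}
This lets us do most of the work at $\kappa=1$. There we write $p=(2-\partial)^{-1}q\in H^1$, so that
\begin{equation}\label{p}
q=2p-p' \qtq{and} \delta(1;q)=\|p\|_{L^\infty},
\end{equation}
and the path described above is
\[
\gamma=\bigl\{is:\ 0\leq s\leq1\bigr\}\cup\bigl\{e^{i\theta}:\ \tfrac\pi4\leq\theta\leq\tfrac\pi2\bigr\}.
\]

\section{The Jost solution}\label{S:2}

We first recall the standard construction of the objects in \eqref{Jost}.

\begin{lem}\label{l:Jost}
Let $q\in L^1$. For each $\lambda\in\overline\Omega$, the Jost solution exists and is unique, and $\phi=e^{i\lambda^2x}\psi$ is a bounded function of $x$. Both $\phi(x;\lambda)$, for fixed $x$, and $\ta(\lambda;q)$ are continuous in $\lambda\in\overline\Omega$ and holomorphic in $\lambda\in\Omega$.
\end{lem}

\begin{proof}
As $\Im\lambda^2\geq0$, the system \eqref{KN} with the condition at $-\infty$ in \eqref{Jost} is equivalent to the Volterra equation
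\begin{equation}\label{Volterra}
\phi(x)=\begin{bmatrix}1\\0\end{bmatrix}
+\lambda\int_{-\infty}^x\begin{bmatrix}0&q(y)\\-e^{2i\lambda^2(x-y)}\bar q(y)&0\end{bmatrix}\phi(y)\,dy
\end{equation}
for functions that are bounded near $-\infty$. The matrix has norm at most $|q(y)|$. Thus solutions are unique by Gr\"onwall's inequality, and the $n$th term of the Neumann series is bounded by $(|\lambda|\|q\|_{L^1})^n/n!$. Each term is continuous in $\lambda\in\overline\Omega$ and holomorphic in $\lambda\in\Omega$. These properties pass to the sum $\phi$, and then to $\ta=1+\lambda\int q\phi_2\,dx$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}[Confinement to the disk]\label{p:Disk}
Suppose that $q\in B_M$ satisfies
\begin{equation}\label{small}
\delta(1;q)\leq\frac1{10(1+M)}.
\end{equation}
Then $|\psi_2(x;\lambda)|<|\psi_1(x;\lambda)|$ for all $x\in\R$ and all $\lambda\in\gamma$.
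\end{prop}

\begin{proof}
Put $F=\bar\psi_1\psi_2$. From \eqref{KN},
\begin{align*}
\bigl(|\psi_1|^2\bigr)'&=2\Im(\lambda^2)|\psi_1|^2+2\Re(\lambda qF),\\
\bigl(|\psi_2|^2\bigr)'&=-2\Im(\lambda^2)|\psi_2|^2-2\Re(\bar\lambda qF),
\end{align*}
and therefore
\begin{equation}\label{flux}
\bigl(|\psi_1|^2-|\psi_2|^2\bigr)'=4\Re(\lambda)\Bigl[\Im(\lambda)\,|\psi|^2+\Re(qF)\Bigr].
\end{equation}
When $\lambda$ is imaginary, \eqref{flux} and \eqref{Jost} give $|\psi_1|^2-|\psi_2|^2\equiv1$, and we are done.

It remains to treat $\lambda=e^{i\theta}$ with $\frac\pi4\leq\theta<\frac\pi2$. In this case $\Im\lambda^2>0$, so $\psi$ decays exponentially at $-\infty$. Fix $x\in\R$, and write $\|\cdot\|$ for the $L^2$ norm on $I=(-\infty,x]$.

By \eqref{KN}, we have $|\psi'|\leq(1+|q|)|\psi|$; in particular, $\|\psi'\|$ is finite. Since $\sup_I|\psi|^2\leq2\|\psi\|\|\psi'\|$, it follows that
\[
\|\psi'\|\leq\|\psi\|+\sqrt{2M\|\psi\|\|\psi'\|}\leq(1+M)\|\psi\|+\tfrac12\|\psi'\|,
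\]
whence
\begin{equation}\label{H1}
\|\psi'\|\leq2(1+M)\|\psi\|.
\end{equation}

Next we substitute $q=2p-p'$ and integrate by parts:
\[
\int_I qF\,dy=\int_I 2p(y)F(y)+\bigl[p(y)-p(x)\bigr]F'(y)\,dy .
\]
As $2|F|\leq|\psi|^2$ and $|F'|\leq|\psi||\psi'|$, the bounds \eqref{H1} and \eqref{small} yield
\[
\biggl|\int_I qF\,dy\biggr|
\leq\|p\|_{L^\infty}\bigl(\|\psi\|^2+2\|\psi\|\|\psi'\|\bigr)
\leq(5+4M)\,\delta(1;q)\,\|\psi\|^2
\leq\tfrac12\|\psi\|^2 .
\]
Integrating \eqref{flux} over $I$, we conclude that
\[
|\psi_1(x)|^2-|\psi_2(x)|^2\geq4\cos\theta\,\bigl(\sin\theta-\tfrac12\bigr)\|\psi\|^2>0. \qedhere
\]
\end{proof}

\section{The Riccati equation}\label{S:3}

We now use Proposition~\ref{p:Disk} to construct the logarithm of $\ta$ along $\gamma$ and to evaluate it at the endpoint.

\begin{prop}[The logarithm]\label{p:Log}
Suppose that $q\in B_M$ satisfies \eqref{small}. Then there is a continuous function $\ell(\,\cdot\,;q):\gamma\to\C$ such that
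\begin{equation}\label{branch}
e^{\ell(\lambda;q)}=\ta(\lambda;q),\qquad \ell(0;q)=0,
\end{equation}
and
\begin{equation}\label{endpoint}
\bigl|m(1;q)+2\Im\ell(e^{i\pi/4};q)\bigr|\leq2M\delta(1;q).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{p:Disk}, the ratio $w=\psi_2/\psi_1$ is well defined on $\R\times\gamma$ and satisfies $|w|<1$. We set
\[
\ell(\lambda;q)=\lambda\int q(x)\,w(x;\lambda)\,dx .
\]
This vanishes at $\lambda=0$, and it is continuous on $\gamma$ by Lemma~\ref{l:Jost} and dominated convergence. The first row of \eqref{Volterra} says that $\phi_1'=\lambda qw\phi_1$ with $\phi_1(-\infty)=1$. Hence $\ta=\phi_1(+\infty)=e^\ell$, which proves \eqref{branch}.

From \eqref{KN}, we see that $w$ solves the Riccati equation $w'=2i\lambda^2w-\lambda(\bar q+qw^2)$. For $\lambda=e^{i\pi/4}$, this reads
\begin{equation}\label{Riccati}
2w+w'=-\lambda\bigl(\bar q+qw^2\bigr).
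\end{equation}
The right-hand side has $L^2$ norm at most $2\sqrt M$. Being bounded, $w$ is the convolution of this right-hand side with $e^{-2x}\mathbf 1_{x>0}$. Thus $w\in H^1$ and $\|w\|_{L^2}\leq\sqrt M$.

Using \eqref{p}, an integration by parts, and \eqref{Riccati}, we obtain
\[
\ell(e^{i\pi/4};q)=\lambda\int(2p-p')w\,dx=\lambda\int p\,(2w+w')\,dx
=-i\int p\bar q\,dx-i\int pqw^2\,dx .
\]
As $|w|<1$, the last integral has modulus at most $\|p\|_{L^\infty}\|q\|_{L^2}\|w\|_{L^2}\leq M\delta(1;q)$. On the other hand, Plancherel's theorem gives
\[
\Re\int p\bar q\,dx=\Re\int\frac{|\hat q(\xi)|^2}{2-i\xi}\,d\xi=\tfrac12m(1;q).
\]
Taking imaginary parts, we arrive at \eqref{endpoint}.
\end{proof}

The conditions \eqref{branch} involve $q$ only through $\ta$. This allows us to compare two potentials, with no smallness assumption.

\begin{cor}\label{c:Compare}
If $q,\tilde q\in B_M$ and $\ta(\lambda;q)\equiv\ta(\lambda;\tilde q)$, then for every $\kappa>0$,
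\begin{equation}\label{Compare}
\bigl|m(\kappa;q)-m(\kappa;\tilde q)\bigr|\leq10M(1+M)\bigl[\delta(\kappa;q)+\delta(\kappa;\tilde q)\bigr].
\end{equation}
\end{cor}

\begin{proof}
By \eqref{scaled} with $h=1/\kappa$, we may assume that $\kappa=1$. If either $q$ or $\tilde q$ violates \eqref{small}, then \eqref{Compare} holds because its left-hand side is at most $M$.

Otherwise, Proposition~\ref{p:Log} applies to both potentials. By \eqref{branch}, the difference $\ell(\lambda;q)-\ell(\lambda;\tilde q)$ is a continuous function from the connected set $\gamma$ to $2\pi i\Z$, and it vanishes at $\lambda=0$. It therefore vanishes at $\lambda=e^{i\pi/4}$, and \eqref{Compare} follows from \eqref{endpoint}.
\end{proof}

\section{Averaging over scales}\label{S:4}

To finish, we need to know that $\delta(\kappa;q)$ is small for most $\kappa$. This is an instance of Hilbert's inequality.

\begin{lem}\label{l:Hilbert}
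For every $q\in L^2$,
\[
\int_0^\infty\delta(\kappa;q)^2\,\frac{d\kappa}\kappa\leq\pi M(q).
\]
\end{lem}

\begin{proof}
Let $f(\xi)=|\hat q(\xi)|+|\hat q(-\xi)|$, so that $\|f\|_{L^2(0,\infty)}^2\leq2M(q)$. By Fourier inversion and $\sqrt2\,|2\kappa-i\xi|\geq2\kappa+|\xi|$,
\[
\frac{\delta(\kappa;q)}{\sqrt\kappa}
\leq\frac1{\sqrt\pi}\int_0^\infty\frac{f(\xi)}{2\kappa+\xi}\,d\xi
=\frac1{\sqrt\pi}\int_0^\infty\frac{f(2\kappa t)}{1+t}\,dt .
\]
By Minkowski's inequality, the norm of the last expression in $L^2((0,\infty),d\kappa)$ is at most
\[
\frac1{\sqrt\pi}\int_0^\infty\sqrt{\frac{M(q)}{t}}\,\frac{dt}{1+t}=\sqrt{\pi M(q)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Quant}]
Let $M=\max\{M(q),M(\tilde q)\}$. Corollary~\ref{c:Compare} and Lemma~\ref{l:Hilbert} give
\[
\int_0^\infty\bigl|m(\kappa;q)-m(\kappa;\tilde q)\bigr|^2\,\frac{d\kappa}\kappa\leq400\pi M^3(1+M)^2 .
\]
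As $\kappa\to\infty$, the difference $m(\kappa;q)-m(\kappa;\tilde q)$ tends to $M(q)-M(\tilde q)$. The integral can only be finite if this limit is zero. So the masses agree, and \eqref{Quant} follows because $\beta=M-m$ for both potentials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Main}]
A bounded subset of $L^2$ is equicontinuous if and only if $\beta(\kappa;q)\to0$ as $\kappa\to\infty$, uniformly on that set. Indeed, Plancherel's theorem shows that
\[
\beta(\kappa;q)=\int_0^\infty e^{-2s}\bigl\|q(\cdot-\tfrac s\kappa)-q\bigr\|_{L^2}^2\,ds
\qtq{and}
\|q(\cdot-y)-q\|_{L^2}^2\leq8\beta\bigl(\tfrac1{|y|};q\bigr).
\]

Suppose that $Q\subseteq B_M$. Given $q\in Q_*$, choose $\tilde q\in Q$ with $\ta(\lambda;q)\equiv\ta(\lambda;\tilde q)$. By Theorem~\ref{t:Quant}, $M(q)=M(\tilde q)\leq M$, so $Q_*$ is bounded.

Now let $N>1$. The interval $[N,N^2]$ has measure $\log N$ with respect to $d\kappa/\kappa$. By \eqref{Quant}, it contains some $\kappa$ for which
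\[
\bigl|\beta(\kappa;q)-\beta(\kappa;\tilde q)\bigr|\leq\frac{C_M}{\sqrt{\log N}},
\qtq{where} C_M=20\sqrt\pi\,M^{3/2}(1+M).
\]
Since $\beta$ is nonincreasing in $\kappa$, we have $\beta(N^2;q)\leq\beta(\kappa;q)$ and $\beta(\kappa;\tilde q)\leq\beta(N;\tilde q)$. Consequently,
\[
\sup_{q\in Q_*}\beta(N^2;q)\leq\sup_{\tilde q\in Q}\beta(N;\tilde q)+\frac{C_M}{\sqrt{\log N}} .
\]
As $Q$ is equicontinuous, the right-hand side tends to zero as $N\to\infty$. Thus $Q_*$ is equicontinuous.
\end{proof}

\end{document}
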